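# How rigid is the Furstenberg sequence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(n_k)$ be the increasing enumeration of $\{2^i3^j\}$. We show that every continuous probability measure $\mu$ on the circle satisfies $|1-\widehat\mu(n_k)|\ge\exp(-(\ln k)^{2/3+\varepsilon})$ infinitely often, and we prove a uniform Kazhdan inequality with the same loss. In the opposite direction, we construct an isometry $T$ of a reflexive Banach space, without eigenvalues, such that $T^{n_k}\to I$ strongly. The construction applies to every finitely generated multiplicative semigroup, including some that are Kazhdan sets.

## 1. Introduction

### 1a. The Furstenberg sequence

Write $\mathbb T=\mathbb R/\mathbb Z$, let $\|x\|$ be the distance from $x$ to $\mathbb Z$, and put $\widehat\mu(n)=\int e^{2\pi inx}d\mu(x)$. A sequence $(m_k)$ is a *rigidity sequence* if $\widehat\mu(m_k)\to1$ for some continuous probability measure $\mu$ (see [BDLR], [EG]). Equivalently, $U^{m_k}\to I$ strongly for some unitary operator $U$ without eigenvalues. A set $Q\subseteq\mathbb Z$ is *Kazhdan* if $\sup_{n\in Q}|1-\widehat\mu(n)|$ is bounded away from $0$ over all probability measures with $\mu(\{0\})=0$.

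Throughout, $1=n_1<n_2<\cdots$ enumerates $F=\{2^i3^j:\ i,j\ge0\}$. Badea, Grivaux and Matheron [BGM, Section 6], following [BDLR] and [BG], ask whether $(n_k)$ is rigid, whether it is Kazhdan, and whether $(2^k+3^k)$ is rigid.

Two results are closest to these questions. Badea and Grivaux [BG] found, for each $\delta<1/2$, a continuous $\mu$ with $\inf_k|\widehat\mu(n_k)|\ge\delta$. Kadyrov [K] proved that the semigroup generated by six distinct primes is Kazhdan and not rigid. He left the case of $F$ open.

**We do not settle the three questions.** We prove that $F$ is Kazhdan up to a slowly growing factor, and that both rigidity questions have a positive answer if Hilbert spaces are replaced by reflexive spaces.

### 1b. Unitary operators

Put $\omega_\theta(k)=\exp((\ln k)^\theta)$. For $\theta<1$ this grows more slowly than every power of $k$.

**Theorem 1.1.** *Let $\theta>2/3$.*

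*(a) Every continuous probability measure $\mu$ on $\mathbb T$ satisfies*
$$\sum_{k\ge1}\frac{\omega_\theta(k)}{k}\bigl(1-\Re\,\widehat\mu(n_k)\bigr)=\infty,$$
*and $|1-\widehat\mu(n_k)|\ge1/\omega_\theta(k)$ for infinitely many $k$.*

*(b) There is $K_0$ such that, for every $K\ge K_0$ and every probability measure $\mu$ on $\mathbb T$,*
$$\max_{k\le K}\bigl(1-\Re\,\widehat\mu(n_k)\bigr)\ge\frac{\mu\bigl(\{x:\|x\|\ge n_K^{-1/8}\}\bigr)}{\omega_\theta(K)}.$$

The elementary argument using only powers of $2$ gives (b) with a constant times $\sqrt K$ in place of $\omega_\theta(K)$. In the next statement it gives only $1-c/\ln q$.

**Corollary 1.2.** *Let $\theta>2/3$, and let $q$ be sufficiently large and coprime to $6$. If a subgroup $G$ of $(\mathbb Z/q\mathbb Z)^\times$ contains $2$ and $3$, and $a\not\equiv0\pmod q$, then*
$$\Bigl|\frac1{|G|}\sum_{g\in G}e^{2\pi iag/q}\Bigr|\le1-\exp\bigl(-(\ln\ln q)^\theta\bigr).$$

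The Diophantine input is a counting estimate from the preprint [K], quoted as Theorem 2.2. It is applied there through a union bound that needs at least five generators. For two generators that bound diverges. We use instead the successive removal method of Peres and Schlag [PS], started by a packing argument in the spirit of Eggleston [E].

### 1c. Isometries of reflexive spaces

Say that an infinite set $Q\subseteq\mathbb N$ has *property (F)* if, for all $r\ge1$ and $n\ne0$, the equation $u_1+\dots+u_r=n$ has only finitely many solutions in $\pm Q$ with no vanishing subsum.

**Theorem 1.3.** *If $Q$ has property (F), there is a surjective isometry $T$ of a nonzero separable reflexive complex Banach space such that $T$ has no eigenvalues and $T^u\to I$ strongly as $u\to\infty$ in $Q$.*

The $S$-unit theorem ([Ev], [vdPS]) says that $a_1x_1+\dots+a_rx_r=1$, with fixed $a_i\in\mathbb Q^\times$, has only finitely many solutions without vanishing subsum in any finitely generated subgroup of $\mathbb Q^\times$. So every infinite finitely generated multiplicative subsemigroup of $\mathbb N$ has property (F). Since $T^{2^k+3^k}=T^{2^k}T^{3^k}$, we obtain:

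**Corollary 1.4.** *The sequences $(n_k)$ and $(2^k+3^k)$, and the increasing enumeration of any such semigroup, are rigid for an isometry without eigenvalues of a reflexive space.*

By Kadyrov's theorem on six primes, "reflexive" cannot be replaced by "Hilbert" in Theorem 1.3.

The proof uses a weighted word length, as is customary for nullpotent sequences [R]. The point is that this length is stable in the sense of Krivine and Maurey [KM]. Conant [C] derived a related, model-theoretic stability from $S$-unit equations. Monothetic groups with nontrivial reflexive representations but no nontrivial unitary ones were known by other constructions; see [GW].

### 1d. Structure of the paper

Section 2 describes rational approximations by triangles. Theorem 1.1 and Corollary 1.2 are proved in Section 3. Section 4, which is independent of Sections 2 and 3, proves Theorem 1.3. Section 5 lists some questions.

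## 2. Preliminary facts

In Sections 2 and 3, $\log$ has base $2$, vector inequalities are coordinatewise, and $|p|$ is the $\ell^1$ norm of $p\in\mathbb R^2$.

### 2a. Triangles

The following picture is the planar case of the one in [K, Section 3]. For $n=2^i3^j$ put $p(n)=(i,j\log3)$, so that $|p(n)|=\log n$.

Fix $y\in\mathbb R$. For a rational $\xi$ with reduced denominator $q\in F$, put
$$z(\xi)=p(q),\qquad D_y(\xi)=-\log\bigl(q|y-\xi|\bigr).$$
If $2<D_y(\xi)\le\infty$, define
$$\Delta(\xi)=\{p\in\mathbb R^2:\ p\ge z(\xi),\ |p-z(\xi)|\le D_y(\xi)-2\}.$$
A *triangle* always means such a set. Its *corner* is $z(\xi)$ and its *size* is $D_y(\xi)$. It has *class* $j$ if its size lies in $[2^j,2^{j+1})$.

**Fact 2.1.** *(1) Distinct triangles are disjoint.*

*(2) If $n\in F$, $A>2$ and $\|ny\|\le2^{-A}$, then $p(n)$ lies in a triangle of size at least $A$.*

*Proof.* (1) If $p\in\Delta(\xi)\cap\Delta(\xi')$, both fractions are within $2^{-|p|-2}$ of $y$. The least common multiple of their denominators is at most $2^{|p|}$, so $\xi=\xi'$.

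(2) Let $\xi=b/n$, where $b$ is the integer nearest to $ny$. Then $z(\xi)\le p(n)$ and $D_y(\xi)\ge A+|p(n)-z(\xi)|$. ∎

### 2b. Counting triangles

For integers $j,B\ge2$, let $M_j(B)$ be the maximum over $y\in\mathbb R$ of the number of triangles of class $j$ with corner in $[0,B2^j]^2$.

**Theorem 2.2** ([K, Proposition 2.1], for the primes $2,3$). *There are integers $B_0,C_0\ge2$ such that, for every integer $B\ge B_0$,*
$$\#\{j\ge2:\ M_j(B)>C_0B\}=O(B^3\log B).$$

Call $j$ *$m$-regular* if $M_j(2^m+2)\le C_0(2^m+2)$. When $2^m\ge B_0$, at most $O(m2^{3m})$ indices fail to be $m$-regular.

**Fact 2.3.** *If $m\ge1$ and $j$ is $m$-regular, an axis-parallel square of side $2^{j+m}$ meets at most $2C_02^m$ triangles of class $j$.*

*Proof.* Their corners lie in a square of side $(2^m+2)2^j$. Let $n$ be the greatest common divisor of the corresponding denominators. Then
$$z(n\xi)=z(\xi)-p(n)\in[0,(2^m+2)2^j]^2,\qquad D_{ny}(n\xi)=D_y(\xi).$$
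So there are at most $M_j(2^m+2)$ of them. ∎

**Fact 2.4.** *There is an absolute constant $C_1$ with the following property. Fix $\varepsilon\in(0,1)$ and let $R$ be sufficiently large in terms of $\varepsilon$. Among the triangles with corner in $[0,4R]^2$:*

*(1) at most $60$ have size at least $R$;*

*(2) for $\varepsilon R\le A\le R$, at most $C_1R/A$ have size at least $A$.*

*Proof.* Each triangle in (1) covers an area of at least $(R-2)^2/2$ inside $[0,5R]^2$, so (1) follows from disjointness.

For (2), it remains to count the classes $j$ with $A/2<2^j\le R$. Take $B=B_0\lceil4R/2^j\rceil$. This takes boundedly many values for fixed $\varepsilon$, while $j\to\infty$ with $R$. For large $R$, Theorem 2.2 therefore gives $M_j(B)\le C_0B\le5C_0B_0R/2^j$. Now sum over $j$. ∎

## 3. Lower bounds for unitary operators

A *dyadic square* is a set $[a2^l,(a+1)2^l)\times[b2^l,(b+1)2^l)$ with integers $a,b,l\ge0$. It is *$m_0$-clean* if it meets no triangle of size at least $2^{l-m_0}$. All constants in this section are independent of $y$.

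### 3a. Inside a clean square

**Lemma 3.1.** *Let $2/3<\tau<1$. There are integers $m_0,l_0$ and a number $\eta>0$ such that every $m_0$-clean square $S$ of side $2^l$, with $l\ge l_0$, contains at least $4^l\exp(-l^\tau)$ points $p(n)$, $n\in F$, with $\|ny\|>\eta$.*

*Proof.* Choose $\gamma\in(0,1)$ with $1-\gamma/3<\tau$. Then choose $m_0$ such that
$$2^{m_0}\ge B_0,\qquad 18C_02^{-\gamma m_0}\le1-2^{\gamma-1}.$$
Finally choose $j_0\ge2$ so that every $j\ge j_0$ is $m_0$-regular.

Put $U_l=S$. For $j_0\le j<l$, let $U_j$ be the union of the dyadic squares of side $2^j$ that lie in $U_{j+1}$ and meet no triangle of class $j$. Let $A_j$ be the area of $U_j$. Since $S$ is clean, $U_j=S$ for $j\ge l-m_0$.

For $j_0\le j<l-m_0$, let $m_j$ be the largest $m\in[m_0,l-j]$ for which $j$ is $m$-regular. We prove by downward induction that
$$A_j\ge\bigl(1-18C_02^{-\gamma m_j}\bigr)A_{j+1}\ge2^{\gamma-1}A_{j+1}.\tag{3.1}$$

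Write $m=m_j$. The set $U_{j+m}$ contains $U_{j+1}$ and is a disjoint union of squares of side $2^{j+m}$. A triangle of class $j$ meets at most nine dyadic squares of side $2^j$. By Fact 2.3,
$$A_{j+1}-A_j\le18C_02^{-m}A_{j+m}.$$
By induction, $A_{j+m}\le2^{(1-\gamma)m}A_{j+1}$. This proves (3.1).

If $m_j=m$, then either $j=l-m$ or $j$ is not $(m+1)$-regular. So $m_j=m$ for at most $O(m2^{3m})$ indices $j$. Splitting the next sum at $2^{3m}=l$, we get
$$\sum_j2^{-\gamma m_j}\ll\sum_{m\ge m_0}2^{-\gamma m}\min(l,m2^{3m})\ll l^{1-\gamma/3}\log l=o(l^\tau).$$
Since $1-t\ge e^{-2t}$ on $[0,1/2]$, (3.1) gives $A_{j_0}\ge4^l\exp(-o(l^\tau))$.

Each square of side $2^{j_0}$ in $U_{j_0}$ contains a point $p(n)$. That point lies in no triangle of size at least $2^{j_0}$. By Fact 2.1(2), $\|ny\|>\eta:=2^{-2^{j_0}}$. ∎

### 3b. Finding a clean square

Suppose that there are no clean squares. Then corners must crowd along every hypotenuse at every scale. Applying this observation twice produces more triangles than Fact 2.4 permits.

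**Lemma 3.2.** *For every $m_0$ there are $c,R_0>0$ with the following property. If $|y|=2^{-R}$ and $R_0\le R<\infty$, then $[0,4R]^2$ contains an $m_0$-clean square with side between $cR$ and $R$.*

*Proof.* We first make the observation precise.

**Claim.** *Let $w\ge1$ be a power of $2$, and suppose that $[0,4R]^2$ contains no $m_0$-clean square of side $w$. Let $\Delta\subseteq[0,3R]^2$ be a triangle of size $D\ge100w$. Then at least $D/(10w)$ triangles of size at least $2^{-m_0}w$ have a corner $z'$ satisfying*
$$z'-(2w,2w)\in\Delta.\tag{3.2}$$

Let $z=(z_1,z_2)$ be the corner of $\Delta$. Its hypotenuse lies on the line $|p|=h$, where $h=|z|+D-2$. Let $s$ range over the multiples of $5w$ in
$$[z_1+5w,\ z_1+D-2-5w].$$
There are at least $D/(10w)$ of them. For each $s$, let $t$ be the multiple of $w$ with $h<s+t\le h+w$.

The square $[s,s+w)\times[t,t+w)$ lies in $[0,4R]^2$. Hence it contains a point $p$ of some triangle $\Delta'$ of size at least $2^{-m_0}w$. We have
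$$p\ge z+(5w,5w),\qquad h<|p|<h+3w.$$
In particular $\Delta'\ne\Delta$.

Let $z'\le p$ be the corner of $\Delta'$. If $|z'|\le h$, the segment $[z',p]\subseteq\Delta'$ contains a point $p'$ with $|p'|=h$. Then $p'\ge p-(3w,3w)\ge z$, so $p'\in\Delta$. This contradicts disjointness.

Thus $|z'|>h$, and therefore $p-(3w,3w)\le z'\le p$. This implies (3.2). The first coordinate of $z'$ lies in $[s-3w,s+w]$, so different values of $s$ give different triangles. The claim is proved.

Now fix an integer $m>11+400C_14^{m_0}$ and put $\delta=2^{-m-m_0}$. Let $R$ be large, and suppose that $[0,4R]^2$ contains no $m_0$-clean square with side in $[\delta R/256,R]$.

*First application.* The triangle $\Delta(0)$ has corner $0$ and size $R$. Apply the claim to it for each power of two $w\in[2^{-m}R,2^{-11}R]$. There are at least $m-11$ such values.

Each gives at least $R/(10w)$ triangles with corner in $[0,2R]^2$. By Fact 2.4(1), at least $R/(20w)$ of these have size in $[2^{-m_0}w,R)$, and hence lie in $[0,3R]^2$.

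Let $\mathcal T$ be the family of all triangles in $[0,3R]^2$ of size at least $\delta R$. For any $D>0$, the powers of two $2^{-m_0}w\le D$ have sum at most $2D$. Consequently
$$\sum_{\Delta\in\mathcal T}\operatorname{size}(\Delta)\ge\frac12\sum_w2^{-m_0}w\cdot\frac R{20w}\ge\frac{(m-11)2^{-m_0}R}{40}.$$

*Second application.* Let $w$ be the power of two in $(\delta R/256,\delta R/128]$, and apply the claim to every member of $\mathcal T$. By disjointness, a given corner satisfies (3.2) for at most one $\Delta$. We obtain at least
$$\frac{(m-11)2^{-m_0}R}{400w}$$
distinct triangles of size at least $2^{-m_0}w$ with corner in $[0,4R]^2$.

Fact 2.4(2) bounds their number by $C_12^{m_0}R/w$. This contradicts the choice of $m$. ∎

### 3c. Proof of Theorem 1.1

We may assume that $2/3<\theta<1$. The two lemmas combine into a pointwise estimate.

**Proposition 3.3.** *There is $R_0$ such that, whenever $\|y\|=2^{-R}$ with $R_0\le R<\infty$,*
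$$\sum_{k:\ 2^{R/2}\le n_k\le2^{8R}}\frac{\omega_\theta(k)}k\,\|n_ky\|^2\ge1.$$

*Proof.* We may assume that $|y|=\|y\|$. Fix $\tau\in(2/3,\theta)$, take $m_0$ and $\eta$ from Lemma 3.1, and let $S$ be the square given by Lemma 3.2.

Being clean, $S$ misses $\Delta(0)$. So $p(n_k)\in S$ implies $R-2<\log n_k\le8R$, and hence $k\asymp R^2$. By Lemma 3.1, the sum is at least a positive constant times
$$\exp\bigl((\ln R)^\theta-(\log R)^\tau\bigr),$$
which tends to infinity with $R$. ∎

We shall use the inequality
$$8\int\|nx\|^2d\mu(x)\le1-\Re\,\widehat\mu(n).\tag{3.3}$$

*Proof of (a).* Given $R_1\ge R_0$, partition $\mathbb T$ into finitely many arcs of length at most $2^{-R_1}$. Choose an arc according to its $\mu$-measure. Then choose $x,x'$ independently from $\mu$ conditioned on that arc.

Both $x$ and $x'$ have law $\mu$. Since $\mu$ is continuous, $y=x-x'$ satisfies $0<\|y\|\le2^{-R_1}$ almost surely. By (3.3),
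$$\mathbb E\|ny\|^2\le4\int\|nx\|^2d\mu(x)\le\tfrac12\bigl(1-\Re\,\widehat\mu(n)\bigr).$$
Taking expectations in Proposition 3.3 gives
$$\sum_{k:\ n_k\ge2^{R_1/2}}\frac{\omega_\theta(k)}k\bigl(1-\Re\,\widehat\mu(n_k)\bigr)\ge2.$$
This holds for arbitrarily large $R_1$, so the series diverges.

For the second assertion, apply the first with some $\theta'\in(2/3,\theta)$, and note that $\sum_k\omega_{\theta'}(k)/(k\,\omega_\theta(k))<\infty$. ∎

*Proof of (b).* Fix $\theta'\in(2/3,\theta)$, let $R_0$ be given by Proposition 3.3 for $\theta'$, and put $a_k=\omega_{\theta'}(k)/k$. If $\|x\|\ge n_K^{-1/8}$, then
$$\sum_{k\le K}a_k\|n_kx\|^2\ge4^{-R_0}.$$
Indeed, the proposition applies when $\|x\|\le2^{-R_0}$, and otherwise the term $k=1$ suffices.

Integrate this inequality and use (3.3). The result follows because
$$\sum_{k\le K}a_k\le(1+\ln K)\,\omega_{\theta'}(K)=o(\omega_\theta(K)).\qquad∎$$

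*Proof of Corollary 1.2.* Let $\Sigma$ be the normalized sum, and let $\mu$ be the law of $a(g-g')/q$ for independent uniform $g,g'\in G$. Then $\widehat\mu(n_k)=|\Sigma|^2$ for every $k$. Since $2a\not\equiv a\pmod q$, we have $\mu(\{\|x\|\ge1/q\})\ge1/2$.

The least $K$ with $n_K\ge q^8$ is $O((\ln q)^2)$. Part (b), with $\theta'\in(2/3,\theta)$, gives $1-|\Sigma|\ge1/(4\omega_{\theta'}(K))$. This suffices for large $q$. ∎

## 4. Rigidity on reflexive spaces

Let $Q$ have property (F). Adjoining $1$ to $Q$ preserves this property, so we assume that $1\in Q$.

### 4a. A weighted word length

A *word* is a finite multiset of elements of $\pm Q$, and it *represents* its sum. A *relation* is a word representing $0$. A nonempty relation is *minimal* if no proper nonempty part of it is a relation. Every relation splits into minimal ones.

By (F), for all $r$ and $N$ there is an integer $\Phi(r,N)>N$ with the following property:

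> If a minimal relation with at most $r$ terms has a term of absolute value at most $N$, then all its terms have absolute value less than $\Phi(r,N)$.

Put $N_1=1$ and $r_k=(k+1)^2$. Given $N_k$, set $v_{k,0}=N_k$. Choose $v_{k,1},\dots,v_{k,k}\in Q$, and then $N_{k+1}$, so that
$$v_{k,i}\ge\Phi(r_k,v_{k,i-1}),\qquad N_{k+1}=\Phi(r_k,v_{k,k}).$$
A term $u$ has *level* $k$ and *weight* $1/k$ if $N_k\le|u|<N_{k+1}$. The weight of a word is the sum of the weights of its terms.

Let $\ell(n)$ be the infimum of the weights of the words representing $n$. Then $\ell$ is finite, symmetric and subadditive, and $\ell(u)\to0$ as $u\to\infty$ in $Q$.

**Fact 4.1.** *Suppose that a minimal relation has weight at most $C$ and highest level $l\ge\max(C,2)$. Then it has at most $l^2$ terms, all of absolute value greater than $v_{l-1,l-1}$. In particular, all its terms have level $l-1$ or $l$.*

*Proof.* Each term has weight at least $1/l$, so there are at most $Cl\le l^2=r_{l-1}$ terms. A term of absolute value at most $v_{l-1,l-1}$ would force every term to have absolute value less than $N_l$. ∎

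Call a sequence of integers *escaping* if its terms are represented by words of bounded weight whose lowest levels tend to infinity. Empty words are allowed.

**Lemma 4.2.** *If $(b_j)$ is escaping and $n\in\mathbb Z$, then $\ell(n+b_j)=\ell(n)+\ell(b_j)$ for all large $j$.*

*Proof.* Fix a word $c$ representing $n$, with levels at most $k$. Let $d_j$ be words as in the definition of an escaping sequence. Let $e$ be any word representing $n+b_j$ whose weight is at most that of $c\cup d_j$.

The relation $c\cup d_j\cup(-e)$ has weight at most some $C\ge2$ independent of $j$ and $e$. Split it into minimal relations. By Fact 4.1, those containing a term of $c$ have all levels at most $\max(C,k+1)$. For large $j$, independently of $e$, they contain no term of $d_j$.

The terms of $e$ used in these minimal relations therefore sum to $n$, and the other terms of $e$ sum to $b_j$. So $e$ has weight at least $\ell(n)+\ell(b_j)$. Taking the infimum over $e$ proves one inequality, and the other is subadditivity. ∎

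**Lemma 4.3.** *The function $\ell$ is unbounded.*

*Proof.* The sequence $b_k=v_{k,1}+\dots+v_{k,k}$ is escaping. By Lemma 4.2, it suffices to prove that $\ell(b_k)\ge1$ for $k\ge2$.

Suppose that a word $e$ of weight less than $1$ represents $b_k$. The relation $\{v_{k,1},\dots,v_{k,k}\}\cup(-e)$ has weight less than $2$. Split it into minimal relations, and consider the one containing the distinguished term $v_{k,i}$.

By Fact 4.1, its highest level is $k$ and it has at most $k^2$ terms. Since $v_{k,i}\ge\Phi(r_k,v_{k,i-1})$, all its terms exceed $v_{k,i-1}$ in absolute value. Thus they all have level $k$, and none is a distinguished term of smaller index.

The $k$ distinguished terms therefore lie in different minimal relations. Each of these contains a term of $-e$ of weight $1/k$. So $e$ has weight at least $1$, a contradiction. ∎

### 4b. Interchanging limits

Put $f(n)=\max(0,1-\ell(n))$.

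**Lemma 4.4.** *For any integer sequences $(a_i)$ and $(b_j)$,*
$$\lim_i\lim_jf(a_i+b_j)=\lim_j\lim_if(a_i+b_j)$$
*whenever both sides exist.*

*Proof.* We may pass to subsequences freely. By symmetry, we may assume that the left side is positive. After discarding initial terms, for each $i$ we have $\ell(a_i+b_j)<1$ for all large $j$. Replacing $a_i$ by $a_i-a_1$ and $b_j$ by $b_j+a_1$, we may therefore assume that $\ell(a_i)$ and $\ell(b_j)$ are bounded.

Represent the $a_i$ by words of bounded weight. By diagonal extraction, we may assume that the multiplicity of each $u\in\pm Q$ is eventually constant. The limiting multiplicities define a possibly infinite multiset of finite weight.

Fix $\varepsilon>0$. Choose $k$ so that the part of this multiset above level $k$ has weight less than $\varepsilon$. Let $a$ be the sum of the remaining, finite part.

Each level is finite. So there are $k_i\to\infty$ such that the $i$-th word agrees with the limiting multiset up to level $k_i$. Let $a_i'$ be the sum of its terms above level $k_i$. Then $(a_i')$ is escaping, and
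$$\ell(a_i-a-a_i')<\varepsilon\quad\text{for large }i.$$
Construct $b$ and $(b_j')$ in the same way. We may assume that $\ell(a_i')\to\alpha$ and $\ell(b_j')\to\beta$.

Two applications of Lemma 4.2 show that both iterated limits of $\ell(a+b+a_i'+b_j')$ equal $\ell(a+b)+\alpha+\beta$. Hence the two limits in the statement differ by at most $4\varepsilon$. As $\varepsilon$ is arbitrary, they are equal. ∎

### 4c. Proof of Theorem 1.3

The passage from Lemma 4.4 to a reflexive space is standard (see [M]), but we must also check rigidity and the absence of eigenvalues.

Let $T$ be the shift on complex $\ell^\infty(\mathbb Z)$, and let $\mathcal B$ be the unit ball of that space. By Lemma 4.4 and Grothendieck's double limit criterion [G], the set $\{T^nf:n\in\mathbb Z\}$ is relatively weakly compact. By Krein's theorem, its closed absolutely convex hull $W$ is weakly compact.

For $m\ge1$, let $\|\cdot\|_m$ be the gauge of $2^mW+2^{-m}\mathcal B$. Put
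$$Y=\Bigl\{g\in\ell^\infty(\mathbb Z):\ \|g\|_Y^2:=\sum_{m\ge1}\|g\|_m^2<\infty\Bigr\}.$$
By [DFJP, Lemma 1], weak compactness of $W$ implies that $Y$ is a reflexive Banach space. It contains $W$ and embeds continuously in $\ell^\infty(\mathbb Z)$.

Let $X$ be the closed span in $Y$ of the translates of $f$. This space is separable and reflexive, and it is nonzero because $f(0)=1$. Since $T$ preserves $W$ and $\mathcal B$, it is a surjective isometry of $X$.

*Rigidity.* We have $T^uf-f\in2W$ and $\|T^uf-f\|_\infty\le\ell(u)$. Therefore
$$\|T^uf-f\|_Y^2\le\sum_{m\ge1}\min\bigl(2^{1-m},\,2^m\ell(u)\bigr)^2,$$
which tends to $0$ as $u\to\infty$ in $Q$. The translates of $f$ span a dense subspace of $X$, so $T^u\to I$ strongly on $X$.

*No eigenvalues.* A bounded eigenvector of the shift has the form $g(n)=c\lambda^n$, with $c\ne0$ and $|\lambda|=1$. If $g\in X$, then $g$ is a uniform limit of finite linear combinations of translates of $f$.

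Each such combination vanishes outside a set on which $\ell$ is bounded. By Lemma 4.3, it vanishes at some integer. Its uniform distance from $g$ is therefore at least $|c|$, a contradiction. ∎

## 5. Some open questions

Theorem 1.1 leaves room for a continuous measure whose coefficients $\widehat\mu(n_k)$ tend to $1$ very slowly. Two intermediate problems are the following.

**Question 5.1.** Does Theorem 1.1 hold for every $\theta>0$?

By the proof of Lemma 3.1, it would suffice to replace $B^3\log B$ by $B^{1+o(1)}$ in Theorem 2.2.

**Question 5.2.** For $Q=F$, can the space in Theorem 1.3 be chosen uniformly convex?
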